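\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\mubar}{\bar{\mu}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\MK}{MK}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal transport maps on convex boundaries]{A short proof of existence and H\"older continuity of optimal transport maps on convex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$ be a convex body with $C^1$ boundary, and consider two sufficiently close probability measures on $\partial\Omega$ with densities bounded above and below. Jeong and Kitagawa showed that the optimal transport between them, for the ambient quadratic cost, is given by a continuous map, which is H\"older continuous if $\partial\Omega$ is $C^{1,\alpha}$. We give a short proof of these results from Kantorovich duality and elementary convexity. The proof needs a weaker smallness condition, and it gives H\"older continuity of the map and its inverse on every $C^1$ convex body.
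\end{abstract}

\maketitle

\section{Introduction}

Given probability measures $\mu$, $\mubar$ and a cost function $c$, the \emph{Monge problem} asks for a map $T$ with $T_\#\mu=\mubar$ that minimizes $\int c(X,T(X))\,d\mu(X)$. The \emph{Kantorovich problem} relaxes this by minimizing $\int c\,d\gamma$ over the set $\Pi(\mu,\mubar)$ of measures with marginals $\mu$ and $\mubar$. If a Kantorovich solution has the form $(\Id\times T)_\#\mu$, then $T$ is a Monge solution.

Here both measures live on the boundary of a compact convex set $\Omega\subset\R^{n+1}$, $n\geq1$, with nonempty interior and $C^1$ boundary. We set
\[
c(X,Y):=\frac{\abs{X-Y}^2}{2},\qquad \MK_2(\mu,\mubar)^2:=\min_{\gamma\in\Pi(\mu,\mubar)}\int c\,d\gamma .
\]
This cost is not twisted on $\partial\Omega\times\partial\Omega$, and Gangbo and McCann \cite{GM00} found that a Kantorovich solution can split mass. Kitagawa and Warren \cite{KW12} excluded splitting for nearby measures with smooth densities on the round sphere. Jeong and Kitagawa \cite[Theorems 1.1--1.3]{JK} then treated all $C^1$ convex bodies and all densities bounded above and below. When $\MK_2(\mu,\mubar)$ is small, they show that the Kantorovich solution is unique and is induced by a map, that this map is continuous, and that it is H\"older continuous if $\partial\Omega$ is $C^{1,\alpha}$. They also show by example that the $C^1$ hypothesis cannot be dropped.

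The goal of this paper is to obtain all three statements from one short argument. Let $N$ be the outward unit normal of $\partial\Omega$, let $R:=\diam\Omega$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. Since $N$ is uniformly continuous, we can fix $s>0$ such that
\begin{equation}\label{eqn: s}
X,Y\in\partial\Omega,\quad\abs{X-Y}<s\quad\Longrightarrow\quad\inner{N(X)}{N(Y)}\geq\tfrac12 .
\end{equation}
There are boundary points with opposite normals, so $s\leq R$. The main results are the following.

\begin{thm}\label{thm: monge}
Let $\mu=\rho\,\Hn$ and $\mubar=\rhobar\,\Hn$ be probability measures on $\partial\Omega$ with $0<\rho_0\leq\rho,\rhobar\leq\rho_1<\infty$ almost everywhere. Suppose that
\begin{equation}\label{eqn: small}
\MK_2(\mu,\mubar)^2\leq\omega_n\rho_0\left(\frac{s^2}{100R}\right)^{n+2}.
\end{equation}
Then the Kantorovich solution from $\mu$ to $\mubar$ is unique, and it equals $(\Id\times T)_\#\mu$ for a homeomorphism $T:\partial\Omega\to\partial\Omega$.
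\end{thm}

\begin{thm}\label{thm: holder}
In the setting of Theorem~\ref{thm: monge}, both $T$ and $T^{-1}$ are H\"older continuous on $\partial\Omega$. The exponent depends only on $n$ and $\rho_1/\rho_0$, and the constant depends only on these, $s$ and $R$.
\end{thm}

Condition \eqref{eqn: small} is implied by the smallness condition of \cite{JK}, once a misprinted exponent there is corrected; see Remark~\ref{rmk: comparison}. Thus these theorems contain \cite[Theorems 1.1--1.3]{JK}, and they remove the $C^{1,\alpha}$ hypothesis from the third.

The proof in \cite{JK} approximates $\Omega$ by uniformly convex bodies in order to apply the theory of \cite{GM00}. It then adapts Caffarelli's method \cite{Caf90,Caf91,Caf92} in the form given by Guillen and Kitagawa \cite{GK15,GK17}. This involves a local-to-global principle, $c$-cones, John ellipsoids, an upper Aleksandrov estimate, and a localization argument at exposed points. None of these is needed below, and the only result on optimal transport that we quote is Kantorovich duality.

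\subsection{Literature and related ideas}
Several ingredients of the proof are known, although we prove each in the form that we use.

The convexity in Lemma~\ref{lem: convex} is the nonnegative cross-curvature property of Kim and McCann \cite{KM12}, which Figalli, Kim and McCann \cite{FKM09} used to make potentials convex in suitable coordinates. The quadratic cost between convex graphs is an example of Ma, Trudinger and Wang \cite{MTW05}, and the computation on $C^1$ boundaries is essentially that of \cite[Proposition 3.4]{JK}.

Bounds on the largest displacement in terms of the total cost go back to Bouchitt\'e, Jimenez and Rajesh \cite{BJR07}. The chain argument in Proposition~\ref{prop: stay away} follows the idea of Jylh\"a and Rajala \cite[Theorem 1.2]{JR16}.

Proposition~\ref{prop: symmetry} is a form of the engulfing property of sections, studied by Guti\'errez and Huang \cite{GH00}. The direct passage from such an inequality to a H\"older estimate is an idea of Forzani and Maldonado \cite{FM04}, also used in \cite{FKM13,GK17,JK}. Its proof twice uses the classical observation behind the lower Aleksandrov estimate, that slopes are controlled on a shrunken section (compare \cite[Lemma 4.3]{JK}). Working with mass balance in place of the Monge--Amp\`ere equation is in the spirit of Jhaveri and Savin \cite{JS22}. The step that we have not found elsewhere is the comparison of a target section with a source section and back again, which gives engulfing directly, before any strict convexity is known.

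Among related results, McCann and Sosio \cite{MS11} prove H\"older estimates for the two-valued solutions on spheres. The recent preprint \cite{OAI26} also studies sublevel sets of the duality gap, and obtains bi-H\"older transport for the squared geodesic distance on smooth manifolds with the weak Ma--Trudinger--Wang property. Neither covers the present setting.

\subsection{Outline}
We work throughout with the duality gap $D\geq0$, whose zero set $\Gamma$ carries every Kantorovich solution. Section~\ref{section: prelim} shows that $D(\cdot,Y)$ is convex when $\partial\Omega$ is viewed as a graph over its tangent plane at $Y$. Section~\ref{section: stay away} shows that $D(X,Y)$ can be small only when $\abs{X-Y}<s$, so that each low section of $D$ lies in one such graph. In Section~\ref{section: symmetry} we prove that $D(X_1,Y_0)$ and $D(X_0,Y_1)$ are comparable for nearby pairs $(X_0,Y_0),(X_1,Y_1)\in\Gamma$. Section~\ref{section: main} deduces that $\Gamma$ is the graph of a H\"older map. This gives existence, uniqueness and regularity together.

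\section{Preliminaries}\label{section: prelim}

\subsection{Notation and the duality gap}
From now on the hypotheses of Theorem~\ref{thm: monge} are in force, and $\Lambda:=\rho_1/\rho_0$. We write $\abs{A}$ for the $n$-dimensional Lebesgue measure of a subset $A$ of a hyperplane.

We use Kantorovich duality for a continuous cost on compact metric spaces (\cite[Chapter 1]{San15} or \cite[Theorem 5.10]{Vil09}). It states that a Kantorovich solution exists, and that there are continuous functions $u,\bar u$ on $\partial\Omega$ such that
\[
D(X,Y):=c(X,Y)+u(X)+\bar u(Y)\geq0\qquad\text{on }\partial\Omega\times\partial\Omega
\]
and $\int D\,d\gamma=0$ for every Kantorovich solution $\gamma$. Every such $\gamma$ is therefore concentrated on the compact set
\[
\Gamma:=\{(X,Y)\in\partial\Omega\times\partial\Omega\mid D(X,Y)=0\}.
\]
When $(X,Y)\in\Gamma$, we call $Y$ a \emph{target} of $X$, and $X$ a \emph{source} of $Y$. The two projections of $\Gamma$ are closed and have full measure, so every point of $\partial\Omega$ has a target and a source. Our hypotheses are symmetric in $\mu$ and $\mubar$. Hence each statement about $D$ remains true with the roles of its two variables exchanged.

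Expanding the squares gives
\begin{equation}\label{eqn: four point}
D(X,Y')+D(X',Y)-D(X,Y)-D(X',Y')=\inner{X-X'}{Y-Y'}.
\end{equation}
If $F,G\subset\partial\Omega$ are Borel sets and all targets of points of $F$ lie in $G$, then any Kantorovich solution $\gamma$ gives $\mu(F)=\gamma(\Gamma\cap(F\times\partial\Omega))\leq\mubar(G)$. Consequently
\begin{equation}\label{eqn: mass}
\Hn(F)\leq\Lambda\,\Hn(G).
\end{equation}
The same holds with sources in place of targets.

\subsection{Charts and convexity}
For $Y\in\partial\Omega$, let $\pi_Y$ be the orthogonal projection onto $N(Y)^\perp$. For $x$ in the convex set $\pi_Y(\Omega)$, define
\[
\beta_Y(x):=\max\{t\mid x+tN(Y)\in\Omega\},\qquad e_Y(x):=x+\beta_Y(x)N(Y)\in\partial\Omega .
\]
The function $\beta_Y$ is concave because $\Omega$ is convex. Let $V_Y:=\{X\in\partial\Omega\mid\abs{X-Y}<s\}$.

\begin{lem}\label{lem: chart}
Let $Y\in\partial\Omega$.
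\begin{enumerate}
\item The projection $\pi_Y$ is a $C^1$ diffeomorphism from $V_Y$ onto an open set, with inverse $e_Y$. The map $e_Y$ is $2$-Lipschitz on each convex subset of $\pi_Y(V_Y)$, and every Borel set $F\subset V_Y$ satisfies
\begin{equation}\label{eqn: area}
\abs{\pi_Y(F)}\leq\Hn(F)\leq2\abs{\pi_Y(F)}.
\end{equation}
\item If $X\in\partial\Omega$, $r>0$ and $\abs{X-Y}+2r\leq s$, then $\pi_Y(V_Y)$ contains the open ball of $N(Y)^\perp$ with center $\pi_Y(X)$ and radius $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\in V_Y$. By \eqref{eqn: s}, the points $X+tN(Y)$ with $t>0$ lie outside the supporting half-space of $\Omega$ at $X$, so $X=e_Y(\pi_Y(X))$. Thus $\pi_Y$ is injective on $V_Y$. It is a local diffeomorphism there by \eqref{eqn: s} and the inverse function theorem. The vector $N(Y)-\nabla\beta_Y(x)$ is normal to $\partial\Omega$ at $e_Y(x)$, so
\[
\sqrt{1+\abs{\nabla\beta_Y(x)}^2}=\inner{N(e_Y(x))}{N(Y)}^{-1}\in[1,2],\qquad x\in\pi_Y(V_Y).
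\]
This quantity is both the operator norm and the Jacobian of the differential of $e_Y$, which proves (1).

For (2), let $r'$ be the radius of the largest open ball about $\pi_Y(X)$ contained in $\pi_Y(V_Y)$. By (1), this ball lies in the projection of the compact set $\{Z\in\partial\Omega\mid\abs{Z-X}\leq2r'\}$. If $r'<r$, this compact set is contained in $V_Y$. The closed ball then lies in the open set $\pi_Y(V_Y)$, contradicting the choice of $r'$.
\end{proof}

\begin{lem}\label{lem: convex}
For all $Y,Y'\in\partial\Omega$, the function
\[
x\mapsto D(e_Y(x),Y)-D(e_Y(x),Y')
\]
is convex on $\pi_Y(\Omega)$. In particular, if $x=\sum_i\lambda_ix_i$ is a convex combination of points of $\pi_Y(\Omega)$ and $Y'$ is a target of $e_Y(x)$, then
\begin{equation}\label{eqn: average}
D(e_Y(x),Y)+\sum_i\lambda_iD(e_Y(x_i),Y')\leq\sum_i\lambda_iD(e_Y(x_i),Y).
\end{equation}
\end{lem}

\begin{proof}
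Up to an additive constant, the function equals
\[
\inner{e_Y(x)}{Y'-Y}=\inner{x}{Y'-Y}+\beta_Y(x)\inner{N(Y)}{Y'-Y}.
\]
This is convex, since $\beta_Y$ is concave and $\inner{N(Y)}{Y'-Y}\leq0$. Jensen's inequality and $D(e_Y(x),Y')=0$ give \eqref{eqn: average}.
\end{proof}

\section{A stay-away estimate}\label{section: stay away}

This section contains the only use of \eqref{eqn: small}.

\begin{prop}\label{prop: stay away}
For all $X,Y\in\partial\Omega$,
\[
D(X,Y)\geq\frac{\abs{X-Y}^2}{2}-\frac{s^2}{4}.
\]
\end{prop}

\begin{proof}
Let $\epsilon:=s^2/(50R)\leq s/50$. We first claim that for each $P\in\partial\Omega$ there is a pair $(X',Y')\in\Gamma$ with
\begin{equation}\label{eqn: short pair}
\abs{X'-P}<\epsilon,\qquad\abs{X'-Y'}<\epsilon .
\end{equation}
By Lemma~\ref{lem: chart}, the projection $\pi_P$ of the set $\{X'\in\partial\Omega\mid\abs{X'-P}<\epsilon\}$ contains a ball of radius $\epsilon/2$. So this set has $\mu$-measure at least $\rho_0\omega_n(\epsilon/2)^n$. If the claim failed, a Kantorovich solution would move all of this mass by at least $\epsilon$. Then $\MK_2(\mu,\mubar)^2\geq2\rho_0\omega_n(\epsilon/2)^{n+2}$, contrary to \eqref{eqn: small}.

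Now cut $\Omega$ by a $2$-plane through $X$, $Y$ and an interior point. The slice is a planar convex body inside a square of side $R$, so its perimeter is at most $4R$. Hence $X$ and $Y$ are joined by a path in $\partial\Omega$ of length at most $2R$. Along it choose points $X=P_0,P_1,\dots,P_m=Y$ with
\[
\abs{P_i-P_{i+1}}\leq3\epsilon,\qquad1\leq m\leq1+\frac{2R}{3\epsilon}.
\]
For $0<i<m$, let $(X_i,Y_i)\in\Gamma$ satisfy \eqref{eqn: short pair} with $P=P_i$. Put $X_0:=X$ and $Y_m:=Y$. Then $\abs{X_i-Y_{i+1}}\leq6\epsilon$ for $0\leq i<m$, and $u(X_i)+\bar u(Y_i)=-c(X_i,Y_i)\leq0$ for $0<i<m$. Therefore
\[
0\leq\sum_{i=0}^{m-1}D(X_i,Y_{i+1})\leq18m\epsilon^2+u(X)+\bar u(Y).
\]
Since $18m\epsilon^2\leq12R\epsilon+18\epsilon^2\leq s^2/4$, we obtain $u(X)+\bar u(Y)\geq-s^2/4$, as required.
\end{proof}

Set $h_0:=s^2/8$, and define the source and target \emph{sections}
\[
S_h(Y):=\{X\in\partial\Omega\mid D(X,Y)\leq h\},\qquad\bar S_h(X):=\{Y\in\partial\Omega\mid D(X,Y)\leq h\}.
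\]

\begin{cor}\label{cor: sections}
If $0\leq h\leq h_0$, then $S_h(Y)\subset V_Y$, and $\pi_Y(S_h(Y))$ is compact and convex. Likewise $\bar S_h(X)\subset V_X$, and $\pi_X(\bar S_h(X))$ is compact and convex.
\end{cor}

\begin{proof}
By Proposition~\ref{prop: stay away}, $D(X,Y)\leq h_0$ implies $\abs{X-Y}^2\leq3s^2/4$. Thus $S_h(Y)$ is a compact subset of $V_Y$, and Lemma~\ref{lem: chart} gives
\[
\pi_Y(S_h(Y))=\{x\in\pi_Y(\Omega)\mid D(e_Y(x),Y)\leq h\}.
\]
This set is convex by \eqref{eqn: average}, since $D\geq0$ and every point has a target. The second statement follows by symmetry.
\end{proof}

\section{Quasi-symmetry of the duality gap}\label{section: symmetry}

We now prove the key estimate. The idea is that the target sections at $X_0$ and $X_1$ must overlap in a definite fraction of their volume, which is impossible if $D(X_0,Y_1)$ is much larger than $D(X_1,Y_0)$. Let
\[
K:=48n\,12^n\Lambda^2 .
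\]

\begin{prop}\label{prop: symmetry}
Let $(X_0,Y_0),(X_1,Y_1)\in\Gamma$ with $\abs{X_1-X_0}\leq h_0/(3R)$. Then $D(X_1,Y_0)$ and $D(X_0,Y_1)$ are at most $h_0/3$, and each is at most $K$ times the other.
\end{prop}

\begin{proof}
By \eqref{eqn: four point}, these two nonnegative numbers have sum $\inner{X_1-X_0}{Y_1-Y_0}\leq h_0/3$. The indices can be exchanged, so it suffices to show that $D(X_0,Y_1)\leq Kh$ whenever $0<h\leq h_0/3$ and $D(X_1,Y_0)\leq h$. Fix such an $h$, and consider
\[
A:=\pi_{X_1}(\bar S_{3h}(X_1)),\qquad B:=\pi_{Y_0}(S_{2h}(Y_0)).
\]
By Corollary~\ref{cor: sections} these sets are compact and convex, and \eqref{eqn: area} applies to subsets of the two sections. For $i=0,1$ we have
\[
y_i:=\pi_{X_1}(Y_i)\in A,\qquad x_i:=\pi_{Y_0}(X_i)\in B,
\]
with $e_{X_1}(y_i)=Y_i$ and $e_{Y_0}(x_i)=X_i$. Also $\abs{A}>0$, because $\bar S_{3h}(X_1)$ contains a neighborhood of $Y_1$ in $\partial\Omega$.

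\emph{Step 1: from the target to the source.} Let $y\in A$, and let $X$ be a source of $e_{X_1}(\frac14y+\frac34y_0)$. Apply \eqref{eqn: average} with the roles of the variables exchanged, and drop nonnegative terms on the left. This gives
\[
\tfrac34D(X,Y_0)\leq\tfrac14D(X_1,e_{X_1}(y))+\tfrac34D(X_1,Y_0)\leq\tfrac32h,
\]
so $X\in S_{2h}(Y_0)$. Since $\frac14A+\frac34y_0\subset A$, we obtain from \eqref{eqn: mass} and \eqref{eqn: area} that
\begin{equation}\label{eqn: step 1}
4^{-n}\abs{A}\leq\Hn\bigl(e_{X_1}(\tfrac14A+\tfrac34y_0)\bigr)\leq\Lambda\,\Hn(S_{2h}(Y_0))\leq2\Lambda\abs{B}.
\end{equation}

\emph{Step 2: from the source back to the target.} Let $x\in B$, and let $Y$ be a target of $e_{Y_0}(\frac13(x+x_0+x_1))$. By \eqref{eqn: average},
\[
D(X_0,Y)+D(X_1,Y)\leq D(e_{Y_0}(x),Y_0)+D(X_0,Y_0)+D(X_1,Y_0)\leq3h,
\]
so $Y\in\bar S_{3h}(X_0)\cap\bar S_{3h}(X_1)$. Let $E\subset A$ be the image of this intersection under $\pi_{X_1}$. Since $\frac13(B+x_0+x_1)\subset B$, the argument for \eqref{eqn: step 1} gives $3^{-n}\abs{B}\leq2\Lambda\abs{E}$. Hence
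\begin{equation}\label{eqn: step 2}
\abs{E}\geq\delta\abs{A},\qquad\delta:=\frac{1}{4\cdot12^n\Lambda^2}.
\end{equation}

\emph{Step 3: conclusion.} By Lemma~\ref{lem: convex} with the variables exchanged, the function
\[
f(y):=D(X_1,e_{X_1}(y))-D(X_0,e_{X_1}(y))
\]
is convex on $A$. It satisfies
\[
f\leq3h\ \text{ on }A,\qquad f\geq-3h\ \text{ on }E,\qquad f(y_1)=-D(X_0,Y_1).
\]
Let $t:=\delta/(2n)$. The subset $(1-t)A+ty_1$ of $A$ has measure $(1-t)^n\abs{A}>(1-\delta)\abs{A}$, so it meets $E$ by \eqref{eqn: step 2}. At a common point $y$, convexity gives
\[
-3h\leq f(y)\leq3h-tD(X_0,Y_1).
\]
Thus $D(X_0,Y_1)\leq6h/t=Kh$.
\end{proof}

\section{Proof of Main Theorems}\label{section: main}

\begin{proof}[Proof of Theorems~\ref{thm: monge} and~\ref{thm: holder}]
Define $\alpha\in(0,1)$ by $2^{1+\alpha}=2+1/K$, and let $r:=h_0/(6R)\leq s/48$. We will show that
\begin{equation}\label{eqn: holder}
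\abs{Y_1-Y_0}\leq C\abs{X_1-X_0}^\alpha\qquad\text{for all }(X_0,Y_0),(X_1,Y_1)\in\Gamma,
\end{equation}
where $C$ depends only on $n$, $\Lambda$, $s$ and $R$.

Fix $(X_0,Y_0)\in\Gamma$ and let $x_0:=\pi_{Y_0}(X_0)$. Proposition~\ref{prop: stay away} gives $\abs{X_0-Y_0}\leq s/\sqrt2<s-2r$. So by Lemma~\ref{lem: chart} we may define
\[
Z(z):=e_{Y_0}(x_0+z),\qquad U(z):=D(Z(z),Y_0),\qquad z\in N(Y_0)^\perp,\quad\abs{z}<r.
\]
The map $Z$ is $C^1$, with $Z(0)=X_0$ and $\abs{Z(z)-X_0}\leq2\abs{z}<h_0/(3R)$. Hence Proposition~\ref{prop: symmetry} shows that every target $Y$ of $Z(z)$ satisfies
\begin{equation}\label{eqn: comparable}
K^{-1}U(z)\leq D(X_0,Y)\leq KU(z),\qquad U(z),\,D(X_0,Y)\leq h_0/3 .
\end{equation}

\emph{Step 1: growth of $U$.} Let $\abs{z}<r/2$, and let $Y$ be a target of $Z(z)$. Apply \eqref{eqn: average} to the midpoint of $x_0$ and $x_0+2z$, and then use \eqref{eqn: comparable}. This gives
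\[
U(2z)\geq2U(z)+D(X_0,Y)\geq2^{1+\alpha}U(z).
\]
For $0<\abs{z}<r$, choose the integer $k\geq0$ with $r/2\leq2^k\abs{z}<r$. Iterating $k$ times,
\begin{equation}\label{eqn: growth}
U(z)\leq2^{-k(1+\alpha)}\,\frac{h_0}{3}\leq C_0\abs{z}^{1+\alpha},\qquad C_0:=\frac{h_0}{3}\left(\frac2r\right)^{1+\alpha}.
\end{equation}

\emph{Step 2: the H\"older estimate.} Let $(X_1,Y_1)\in\Gamma$ and put $W:=Y_1-Y_0$. Since $\abs{W}\leq R$, we need only prove \eqref{eqn: holder} when $\abs{X_1-X_0}<r$. Take any $t$ with $\abs{X_1-X_0}<t<r$. We have $X_1\in V_{Y_0}$, so $X_1=Z(z_1)$ with $\abs{z_1}<t$. Thus \eqref{eqn: comparable} and \eqref{eqn: growth} give $D(X_0,Y_1)\leq KC_0t^{1+\alpha}$.

By \eqref{eqn: four point},
\[
g(z):=\inner{Z(z)-X_0}{W}=U(z)-D(Z(z),Y_1)+D(X_0,Y_1).
\]
So $g\leq(K+1)C_0t^{1+\alpha}$ on $\{\abs{z}\leq t\}$. Moreover $g(0)=0$, and $g$ is convex by Lemma~\ref{lem: convex}. Hence
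\[
\abs{\nabla g(0)}\leq(K+1)C_0t^\alpha .
\]
On the other hand, differentiating the definition of $g$ gives
\[
\nabla g(0)=W-\inner{W}{N(Y_0)}\bigl(N(Y_0)-\nabla\beta_{Y_0}(x_0)\bigr).
\]
The vector in parentheses is normal to $\partial\Omega$ at $X_0$, so $\pi_{X_0}(W)=\pi_{X_0}(\nabla g(0))$. By \eqref{eqn: comparable}, both $Y_0$ and $Y_1$ lie in $\bar S_{h_0}(X_0)$. The map $e_{X_0}$ is $2$-Lipschitz on the projection of this section, by Corollary~\ref{cor: sections} and Lemma~\ref{lem: chart}. Therefore
\[
\abs{W}\leq2\abs{\pi_{X_0}(W)}\leq2\abs{\nabla g(0)}\leq2(K+1)C_0t^\alpha .
\]
Letting $t$ decrease to $\abs{X_1-X_0}$ proves \eqref{eqn: holder}.

\emph{Step 3: the map.} Every point has a target, and by \eqref{eqn: holder} it has only one. So $\Gamma$ is the graph of an $\alpha$-H\"older map $T:\partial\Omega\to\partial\Omega$. By symmetry, $T$ has an $\alpha$-H\"older inverse. Every Kantorovich solution is concentrated on the graph of $T$ and has first marginal $\mu$, so it equals $(\Id\times T)_\#\mu$.
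\end{proof}

\begin{rmk}[Comparison of the smallness conditions]\label{rmk: comparison}
The hypothesis in \cite[Theorem 1.1]{JK} is
\begin{equation}\label{eqn: JK}
\MK_2(\mu,\mubar)^{\frac{2}{n+2}}<\max\left(\frac{s_\Omega(\frac{35}{36})}{64\,C_{\rho_0,\Omega}},\ \frac{s_\Omega(\frac{35}{36})}{16\,C_{\rho_0,\Omega}C_{\partial\Omega}L_{\pi_\Omega}^2}\right).
\end{equation}
Here $C_{\partial\Omega},L_{\pi_\Omega}\geq1$, and the normals at any two points less than $s_\Omega(\Theta)$ apart have inner product greater than $\Theta$. The remaining constant, whose definition requires $n\geq2$, is $C_{\rho_0,\Omega}=M^{-1/(n+2)}$, where
\[
M=\frac{2^{n-2}\rho_0\kappa^n\,\mathcal{H}^{n-2}(\mathbb{S}^{n-2})}{n(n+1)}\int_0^{\pi/2}\cos^{n+2}\phi\,\sin^{n-2}\phi\,d\phi,\qquad\kappa\leq\frac{s_\Omega(\Theta)^2}{48R^2},
\]
for some $\Theta\in[\frac12,1)$.

The statement of \cite[Proposition 5.1]{JK} prints the exponent $-1/(n+1)$, but the last display of its proof gives $-1/(n+2)$, which is the value we use. The printed value cannot be intended. Under a dilation by $\lambda$, the left side of \eqref{eqn: JK} scales like $\lambda^{2/(n+2)}$, while the first entry of the maximum would scale like $\lambda^{1/(n+1)}$. Every pair of measures would then satisfy \eqref{eqn: JK} after enough shrinking, including the pairs on spheres that have no Monge solution.

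Take $s:=\max(s_\Omega(\Theta),s_\Omega(\frac{35}{36}))$, which satisfies \eqref{eqn: s}. We have
\[
\mathcal{H}^{n-2}(\mathbb{S}^{n-2})\int_0^{\pi/2}\sin^{n-2}\phi\,d\phi=\frac{n\omega_n}{2}.
\]
Since $s\leq R$ and $n\geq2$, it follows that
\[
M\leq\frac{\omega_n\rho_0}{8(n+1)}\left(\frac{s^2}{24R^2}\right)^n\leq\frac{\omega_n\rho_0}{24^{n+1}}\left(\frac sR\right)^{n+2}\leq\omega_n\rho_0\left(\frac{s}{7R}\right)^{n+2}.
\]
Thus \eqref{eqn: JK} gives
\[
\MK_2(\mu,\mubar)^2<M\left(\frac{s}{16}\right)^{n+2}\leq\omega_n\rho_0\left(\frac{s^2}{112R}\right)^{n+2},
\]
which implies \eqref{eqn: small}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BJR07} G.~Bouchitt\'e, C.~Jimenez and M.~Rajesh, \emph{A new $L^\infty$ estimate in optimal mass transport}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3525--3535.

\bibitem{Caf90} L.~A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. \textbf{131} (1990), 129--134.

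\bibitem{Caf91} L.~A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{Caf92} L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{FKM09} A.~Figalli, Y.-H. Kim and R.~J. McCann, \emph{Continuity and injectivity of optimal maps for non-negatively cross-curved costs}, arXiv:0911.3952.

\bibitem{FKM13} A.~Figalli, Y.-H. Kim and R.~J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 747--795.

\bibitem{FM04} L.~Forzani and D.~Maldonado, \emph{Properties of the solutions to the Monge--Amp\`ere equation}, Nonlinear Anal. \textbf{57} (2004), 815--829.

\bibitem{GM00} W.~Gangbo and R.~J. McCann, \emph{Shape recognition via Wasserstein distance}, Quart. Appl. Math. \textbf{58} (2000), 705--737.

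\bibitem{GK15} N.~Guillen and J.~Kitagawa, \emph{On the local geometry of maps with $c$-convex potentials}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 345--387.

\bibitem{GK17} N.~Guillen and J.~Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem{GH00} C.~E. Guti\'errez and Q.~Huang, \emph{Geometric properties of the sections of solutions to the Monge--Amp\`ere equation}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4381--4396.

\bibitem{JK} S.~Jeong and J.~Kitagawa, \emph{Conditions for existence of single valued optimal transport maps on convex boundaries with nontwisted cost}, arXiv:2308.06826.

\bibitem{JS22} Y.~Jhaveri and O.~Savin, \emph{On the regularity of optimal transports between degenerate densities}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 819--861.

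\bibitem{JR16} H.~Jylh\"a and T.~Rajala, \emph{$L^\infty$ estimates in optimal mass transportation}, J. Funct. Anal. \textbf{270} (2016), 4297--4321.

\bibitem{KM12} Y.-H. Kim and R.~J. McCann, \emph{Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular)}, J. Reine Angew. Math. \textbf{664} (2012), 1--27.

\bibitem{KW12} J.~Kitagawa and M.~Warren, \emph{Regularity for the optimal transportation problem with Euclidean distance squared cost on the embedded sphere}, SIAM J. Math. Anal. \textbf{44} (2012), 2871--2887.

\bibitem{MTW05} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem{MS11} R.~J. McCann and M.~Sosio, \emph{H\"older continuity for optimal multivalued mappings}, SIAM J. Math. Anal. \textbf{43} (2011), 1855--1871.

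\bibitem{OAI26} OpenAI, \emph{Uniform bi-H\"older transport from weak MTW}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{San15} F.~Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.

\bibitem{Vil09} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
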